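# Optimal convergence rates for Sinkhorn iterates and their gradients: an energy approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast Sinkhorn's algorithm converges when the regularization parameter $T$ is small. On a compact manifold or a Lipschitz domain, suppose that one marginal has a density bounded above and below, and let the other be arbitrary. We prove that $n$ iterations contract Hilbert's projective metric by a factor $Ce^{-\lambda nT}$, with $C$ and $\lambda$ independent of $T$. No log-concavity is needed. On the torus, under the assumptions of Greco, Noble, Conforti and Durmus, the gradients obey the same bound in the uniform norm, and we identify the critical value of $\lambda$ as $T\to0$. It is the spectral gap of the linearized Monge–Ampère operator. The proof rests on a Sobolev inequality that holds uniformly along the algorithm.

**Keywords:** optimal transport, Sinkhorn algorithm, Schrödinger bridge, Nash iteration, Monge–Ampère equation

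## 1. Introduction

Entropic optimal transport minimizes $\int \mathsf c\,d\pi+T\,\mathrm{KL}(\pi\mid\mu\otimes\nu)$ over the couplings $\pi$ of two probability measures $\mu$ and $\nu$. The minimizer has density $e^{-\varphi^\star(x)-\psi^\star(y)}k(x,y)$ with respect to $\mu\otimes\nu$, where $k=e^{-\mathsf c/T}$. When $k$ is the transition density of a diffusion at time $T$, this is the Schrödinger bridge problem. Sinkhorn's algorithm computes the potentials $\varphi^\star,\psi^\star$ by enforcing the two marginal constraints in turn. The rescaled potentials and their gradients approximate the solution of the unregularized problem as $T\to0$, so convergence bounds should remain informative in this limit.

Greco, Noble, Conforti and Durmus [16] proved that on the torus the iterates and their gradients converge uniformly and exponentially fast. Their rate is exponentially small in $1/T$, and their prefactor is exponentially large. Later work reached rates of order $T$ under log-concavity. On compact spaces without log-concavity, the best global rates we know of are of order $T^2$, and they concern integral errors [8, 9, 17].

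**Contributions.** We prove uniform-norm bounds with a rate of order $T$ and a prefactor independent of $T$. They hold from the first iteration and for every initialization. Theorem 1 treats the potentials in a general setting with one regular marginal. Theorem 2 treats potentials and gradients in the setting of [16] and identifies the optimal exponent.

**Outline of the work.** Section 2 states the results, Section 3 discusses constants and sharpness, and Section 4 compares them with earlier work. Section 5 proves Theorem 1. The appendices prove Theorem 2.

**Notation.** We write $\operatorname{osc}f=\sup f-\inf f$, and $\operatorname{Lip}f$ for the Lipschitz constant. Thus $\operatorname{osc}(\varphi-\tilde\varphi)$ is Hilbert's projective distance between $e^{\varphi}$ and $e^{\tilde\varphi}$. For a Markov kernel $P$ we set $P_x=P(x,\cdot)$ and $Pz(x)=\int z\,dP_x$. The constants $C$, $c$, and those implicit in $O(\cdot)$, never depend on $T$, on $n$ or on the initialization.

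## 2. Theoretical framework and main results

**Setting and Sinkhorn iterates.** Let $\mathsf X$ be a compact connected $d$-dimensional Riemannian manifold without boundary, or the closure of a bounded connected Lipschitz domain of $\mathbb R^d$ with its intrinsic distance. Let $\mathsf Y$ be a measurable space, and let $\mu,\nu$ be probability measures on $\mathsf X,\mathsf Y$. Fix $T\in(0,1]$ and a positive measurable kernel $k$ with $\log k$ bounded. Starting from a bounded $\psi^0$, the algorithm is
$$\varphi^{n+1}(x)=\log\int k(x,y)e^{-\psi^n(y)}\nu(dy),\qquad \psi^{n+1}(y)=\log\int k(x,y)e^{-\varphi^{n+1}(x)}\mu(dx).\tag{1}$$
Neither half-step increases the oscillation of a difference of two potentials. For $n\ge1$, the plan $e^{-\varphi^n(x)-\psi^n(y)}k\,d\mu\,d\nu$ has second marginal $\nu$ and first marginal
$$\mu_n=r_n\mu,\qquad r_n=e^{\varphi^{n+1}-\varphi^n}.$$

**Assumption 1.** The measure $\mu$ has a density $\rho$ with $\sup\rho\le\kappa\inf\rho$. For every $y$, the function $\log k(\cdot,y)$ is $A/T$-Lipschitz and satisfies $\Delta_x\log k\ge-B/T$ in the sense of distributions.

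Nothing is assumed about $\nu$. The condition on $k$ holds for $k=e^{-\mathsf c/T}$ when the functions $\mathsf c(\cdot,y)$ are uniformly Lipschitz and semiconcave, as the squared distance is on a closed manifold. It also holds on a closed manifold for the transition density $p_T$ of
$$dX_t=-\nabla V(X_t)\,dt+dB_t,\qquad V\in C^2,$$
with respect to $e^{-2V}dx$ (Lemma 6).

**Theorem 1.** *Under Assumption 1 there are $C,\lambda_0,\lambda_1>0$, depending only on $\mathsf X,\kappa,A,B$, such that the following holds for all $T\in(0,1]$, all $n\geq1$, and any two sequences $(\varphi^n,\psi^n)$, $(\tilde\varphi^n,\tilde\psi^n)$ generated by (1).*

*(a)* $\operatorname{osc}(\psi^n-\tilde\psi^n)\le\operatorname{osc}(\varphi^n-\tilde\varphi^n)\le Ce^{-\lambda_1nT}\operatorname{osc}(\psi^0-\tilde\psi^0)$.

*(b)* $\operatorname{Lip}(\varphi^n-\tilde\varphi^n)\le CT^{-1}e^{-\lambda_1nT}\operatorname{osc}(\psi^0-\tilde\psi^0)$.

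*(c)* $\chi^2(\mu_{n+1}\mid\mu)\le(1+\lambda_0T)^{-1}\chi^2(\mu_n\mid\mu)$. *Moreover* $\|r_n-1\|_\infty\le Ce^{-\lambda_1nT}$ *whenever* $nT\ge8$.

By (a) and the identity $\int r_n\,d\mu=1$, the iteration has a fixed point $(\varphi^\star,\psi^\star)$, unique up to constants. It may be taken as the second sequence. If $\varphi^n-\varphi^\star$ is normalized to have mean zero, as in [16], its uniform norm is at most its oscillation.

Our second result is in the setting of [16].

**Assumption 2.** $\mathsf X=\mathsf Y=\mathbb R^d/L\mathbb Z^d$ and $k=p_T$ with $V\in C^2$. The marginals are $\mu=e^{-u_\mu}dx$ and $\nu=e^{-u_\nu}dy$, with $u_\mu,u_\nu\in C^1$.

The potentials of [16] differ from ours by fixed functions, which cancel in all differences.

We use the periodic versions of Brenier's theorem and of Caffarelli's regularity theorem [10]. They give a convex function $\bar\Phi$, unique up to a constant, such that $\bar\Phi-|x|^2/2$ is periodic and $\nabla\bar\Phi$ transports $\mu$ to $\nu$. Both $\bar\Phi$ and its Legendre transform $\bar\Psi$ are $C^{2,1/2}$ and uniformly convex. Put $\Sigma=(\nabla^2\bar\Phi)^{-1}$ and
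$$\lambda_\star=\inf\Big\{\int\nabla f\cdot\Sigma\nabla f\,d\mu:\ \operatorname{Var}_\mu(f)=1\Big\}>0.$$

**Theorem 2.** *Let Assumption 2 hold. For every $\lambda\in(0,\lambda_\star)$ there are $C$ and $T_\lambda>0$ such that, for all $T\le T_\lambda$, all $n\ge1$ and every Lipschitz $\psi^0$,*
$$\operatorname{osc}(\varphi^n-\varphi^\star)+\operatorname{osc}(\psi^n-\psi^\star)\le Ce^{-\lambda nT}\operatorname{osc}(\psi^0-\psi^\star),\tag{2}$$
$$\|\nabla\varphi^n-\nabla\varphi^\star\|_\infty+\|\nabla\psi^n-\nabla\psi^\star\|_\infty\le Ce^{-\lambda nT}\operatorname{Lip}(\psi^0-\psi^\star).\tag{3}$$
*For $\lambda$ small enough one can take $T_\lambda=1$. If $\lambda>\lambda_\star$, both bounds fail for every sufficiently small $T$, even if $C$ is allowed to depend on $T$.*

## 3. Explicit convergence rates and discussion

Let $\mathsf h$ be the Cheeger constant of $\mathsf X$, so that $\mathsf h\int|f|\,dx\le\int|\nabla f|\,dx$ whenever $f$ has median zero. When $\mathsf X$ has no boundary, the proof gives
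$$\lambda_0=\frac{\mathsf h^2}{4\kappa(A\mathsf h+B)},\qquad\lambda_1=\frac{\min(1,\lambda_0)}{10}.\tag{4}$$
For Brownian motion on the torus we may take $A=L\sqrt d/2$ and $B=d$, and $\mathsf h\ge c/L$ with $c$ universal [5]. Hence $\lambda_0\ge c/(\kappa L^2d)$.

For every initialization, $T\operatorname{Lip}(\varphi^1-\varphi^\star)\le2A$. So $O(T^{-1}\log(1/\varepsilon))$ iterations give $T\varphi^\star$ with uniform error $\varepsilon$. Under Assumption 2 they also give $T\nabla\varphi^\star$. There is no factor $\log(1/T)$ in this count.

One example shows that Theorem 1 is sharp in three respects. Take $\mathsf X=[-1,1]$, $\nu$ uniform on $\{-1,1\}$, $k=e^{xy/T}$, and $\mu$ symmetric. Differentiating (1) at the fixed point in the direction $-y$ gives the variation
$$\gamma^n\tanh(x/T)\quad\text{of }\varphi^{n+1},\qquad 1-\gamma=\int\cosh^{-2}(x/T)\,\mu(dx).$$
For uniform $\mu$ we have $1-\gamma\le T$. Thus neither the order $T$ of the rate nor the factor $T^{-1}$ in (b) can be improved.

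For $\mu\propto|x|^a\,dx$ with $0<a<1$, the quantity $1-\gamma$ is of order $T^{1+a}$. So the lower bound on the density cannot simply be dropped. These measures satisfy a Poincaré inequality. That hypothesis, suggested in [9], is therefore not enough for a rate of order $T$.

## 4. Comparison with existing literature and original contributions

Birkhoff's theorem gives a one-step contraction factor $1-e^{-O(1/T)}$ in Hilbert's metric [7, 15]. The bounds of [16] degenerate in the same way.

Chizat, Delalande and Vaškevičius [9] bound the dual gap for semiconcave costs on a convex domain. They obtain the factor $1-cT$ for a log-concave marginal and a bilinear cost. For a density bounded above and below they obtain $1-cT^2$, which improves to $1-cT$ after an unspecified number of iterations.

Chiarini, Conforti, Greco and Tamanini [8] prove convergence in relative entropy, including on compact manifolds. They reach the order $T$ under log-concavity assumptions, and their general bounds for compact supports are of order $T^2$. Greco and Tamanini [17] deduce $L^2$ bounds for the gradients, with prefactors that blow up as $T\to0$. Belomestny [3] takes polynomial uniform-norm stability of the Sinkhorn map as a hypothesis and verifies it for weak interactions and for some finite models.

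Berman [4], and Deb, Kim, Pal and Schiebinger [11], show that for smooth data the iterates approach a parabolic Monge–Ampère flow in the time variable $nT$. This suggests the exponent $\lambda_\star$, but the approximation error does not vanish as $n\to\infty$ with $T$ fixed.

**Original contribution.** To our knowledge, the following are new.

- A global rate of order $T$ when one marginal has a density bounded above and below and the other is arbitrary. Unlike [9], we assume that the cost is Lipschitz.
- Contraction of Hilbert's metric after $O(1/T)$ steps, between arbitrary trajectories.
- A uniform gradient bound with a $T$-independent prefactor and the optimal exponent.

Several ingredients come from elsewhere. The variance bound in Proposition 3(i) is a form of strong concavity of the entropic Kantorovich functional. Such estimates were developed in [9, 12, 20], and for heat-kernel regularization in [19]. We need its Sobolev strengthening, Proposition 3(ii). The contraction of divergences along the algorithm is studied in [1]. The iteration in Lemma 5 follows Nash and Fabes–Stroock [13], and Lemma 6 uses the Li–Yau method. Lemma 11 is a periodic counterpart of the uniform regularity estimates of Gvalani and Koch [18], with a different proof. Appendices B and D adapt the Cordes–Nirenberg perturbation method and the small-perturbation viewpoint of Savin [22].

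## 5. Proof of the main results

### 5.1. A Sobolev inequality for conditional expectations

Norms $\|\cdot\|_p$ are taken in $L^p(\mu)$. Given a bounded $\psi$, let
$$P(x,dy)\propto k(x,y)e^{-\psi(y)}\nu(dy),\qquad\mathcal E(z)=\int\operatorname{Var}_{P_x}(z)\,\mu(dx).$$

**Proposition 3.** *Let $z$ be bounded and $f=Pz$. With constants independent of $\psi$ and $\nu$:*

*(i)* $\lambda_0T\operatorname{Var}_\mu(f)\le\mathcal E(z)$ *and* $T\|\nabla f\|_1^2\le C\mathcal E(z)$;

*(ii)* $\|f\|_{2d/(d-1)}^2\le C\big(T^{-1}\mathcal E(z)+\|f\|_2^2\big)$;

*(iii) if $z\ge0$, then* $\|f\|_\infty\le CT^{-d}\|f\|_1$.

*Proof.* Write $P(x,dy)=m(x,y)\nu(dy)$ and set
$$s=\nabla_x\log m=\nabla_x\log k-P\nabla_x\log k,\qquad I(x)=\int|s|^2dP_x.$$
Since $\nabla f=\operatorname{Cov}_{P_x}(z,s)$, we have $|\nabla f|^2\le I\operatorname{Var}_{P_x}(z)$.

Let $G\ge0$ be Lipschitz and compactly supported in the interior of $\mathsf X$. Test $\Delta_x\log k\ge-B/T$ against $G\,m(\cdot,y)$ and integrate over $\nu$. This gives
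$$\int\nabla G\cdot P\nabla_x\log k\,dx+\int GI\,dx\le\frac BT\int G\,dx,$$
and hence
$$T\int GI\,dx\le A\int|\nabla G|\,dx+B\int G\,dx.\tag{5}$$
If $\mathsf X$ has a boundary, multiply a general $G$ by a cutoff and use the trace inequality in $W^{1,1}$. Then (5) holds for every Lipschitz $G\ge0$ after enlarging $A$ and $B$, and we use the enlarged constants in (4).

Put $E=\int\operatorname{Var}_{P_x}(z)\,dx$, $D=\int|\nabla f^2|\,dx$ and $S=\int f^2dx$. Cauchy–Schwarz gives $D^2\le4E\int f^2I\,dx$. By (5) with $G=f^2$,
$$TD^2\le4E\,(AD+BS).\tag{6}$$
Thus $D\le C(E/T+S)$, and the $W^{1,1}$ Sobolev inequality applied to $f^2$ gives (ii).

For (i), subtract a constant from $z$ so that $f$ has median zero. Cheeger's inequality for $f|f|$ gives $\mathsf hS\le D$. Then (6) gives $\mathsf h^2TS\le4(A\mathsf h+B)E$, and passing from $dx$ to $\mu$ costs a factor $\kappa$. The gradient bound follows from Cauchy–Schwarz and (5) with $G=1$.

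For (iii), either $f=0$ or $\log f$ is $2A/T$-Lipschitz, and balls of radius $T$ have mass at least $cT^d$. ∎

### 5.2. Energy inequalities along the algorithm

Let $P_n,\mathcal E_n$ correspond to $\psi^n$. Define
$$Q_n(y,dx)\propto k(x,y)e^{-\varphi^n(x)}\mu(dx),\qquad\mathcal E_n'(w)=\int\operatorname{Var}_{Q_n(y,\cdot)}(w)\,\nu(dy),$$
and put $g_n=e^{\psi^n-\psi^{n+1}}$, $\nu_n=g_n^{-1}\nu$. Directly from (1), for $n\ge1$,
$$\nu Q_n=\mu_n,\qquad\mu P_n=\nu_n,\qquad Q_n(1/r_n)=1/g_n,\qquad P_ng_n=r_{n+1}.\tag{7}$$

**Lemma 4.** *(i) For every convex $F$ on $(0,\infty)$, we have $\int P_nF(g_n)\,d\mu\le\int F(r_n)\,d\mu$.*

*(ii) For each $\theta\in[1/2,1)$ there are an interval $J=[e^{-\epsilon},e^\epsilon]$ and a function $\omega:J\to[1,1/\theta]$ with the following property. If $r_n$ takes values in $J$, then so does $r_{n+1}$, and $\theta\nu_n\le\nu$. Moreover, for bounded $w,h$ with $|h|\le|Q_nw|$,*
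$$\int(P_nh)^2\omega(r_{n+1})\,d\mu+\theta\,\mathcal E_n(h)+\theta\,\mathcal E_n'(w)\le\int w^2\omega(r_n)\,d\mu.\tag{8}$$

*Proof.* Write $\tilde F(t)=tF(1/t)$, which is convex when $F$ is. By (7) and Jensen's inequality,
$$\int F(r_n)\,d\mu=\int\tilde F(1/r_n)\,d\mu_n\ge\int\tilde F(1/g_n)\,d\nu=\int F(g_n)\,d\nu_n.$$
This is (i).

For (ii), take $\omega(t)=1+\frac2{1-\theta}(t-1)^2$, and let $\Omega$ be $\omega$ or $\tilde\omega$. At $t=1$ we have $(\Omega-\theta)\Omega''=4>2(\Omega')^2$. So $1/(\Omega-\theta)$ is positive and concave on a small interval $J$. Shrink $J$ so that $\omega\le1/\theta$ on $J$ and $e^\epsilon\le1/\theta$.

For a bounded random variable $w$ and a $J$-valued random variable $a$, Cauchy–Schwarz and Jensen give
$$(\mathbb Ew)^2\le\mathbb E\big[w^2(\Omega(a)-\theta)\big]\big/\big(\Omega(\mathbb Ea)-\theta\big).$$
Equivalently,
$$\mathbb E[w^2\Omega(a)]\ge(\mathbb Ew)^2\,\Omega(\mathbb Ea)+\theta\operatorname{Var}(w).$$
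By (7), $g_n$ and $r_{n+1}$ take values in $J$. Apply the last inequality under $Q_n$, with $\Omega=\tilde\omega$ and $a=1/r_n$, and integrate over $\nu$:
$$\int w^2\omega(r_n)\,d\mu\ge\int(Q_nw)^2\omega(g_n)\,d\nu_n+\theta\,\mathcal E'_n(w).$$
Bound $(Q_nw)^2$ below by $h^2$. Then apply the same inequality to $h$ under $P_n$, with $\Omega=\omega$ and $a=g_n$. ∎

The next lemma converts such energy inequalities into uniform bounds.

**Lemma 5.** *Let $P_n$, $n\ge0$, be any kernels as in Proposition 3, and let $h_n\ge0$ be bounded.*

*(i) Suppose that numbers $y_n,M\ge0$ satisfy*
$$\|P_nh_n\|_1\le M,\qquad y_{n+1}\le2\|P_nh_n\|_2^2,\qquad y_{n+1}+\tfrac12\mathcal E_n(h_n)\le y_n.$$
*Then $y_n\le CM^2(1+(nT)^{-d})$ for $n\ge1$.*

*(ii) Suppose that bounded functions $f_n\ge0$ and $1\le\omega_n\le2$ satisfy $f_{n+1}\le P_nh_n$ and, for all $p\ge2$,*
$$\int(P_nh_n^{p/2})^2\omega_{n+1}\,d\mu+\tfrac12\mathcal E_n(h_n^{p/2})\le\int f_n^p\,\omega_n\,d\mu.\tag{9}$$
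*Then $\|f_n\|_\infty\le C\|f_0\|_2$ for $nT\ge4$.*

*Proof.* (i) By homogeneity take $M=1$. For $f=P_nh_n$, Hölder's inequality and Proposition 3(ii) give
$$\|f\|_2^{2+2/d}\le C\big(T^{-1}\mathcal E_n(h_n)+\|f\|_2^2\big).$$
So $y_n\ge y_{n+1}(1+cTy_{n+1}^{1/d})$ whenever $y_{n+1}$ exceeds a constant $C_0$. Proposition 3(iii) gives $Ty_{n+1}^{1/d}\le C$. Together these imply $y_{n+1}^{-1/d}-y_n^{-1/d}\ge cT$ as long as $y_{n+1}>C_0$. Since $y_n$ is nonincreasing, summation proves (i).

(ii) Let $Y_n(p)=\int f_n^p\omega_n\,d\mu$. By (9) and Jensen's inequality, $Y_n(p)$ is nonincreasing in $n$, and $\|P_nh_n^p\|_1\le2Y_n(p)$. Apply (i) to the functions $h_n^p$ and the numbers $Y_n(2p)$, starting at time $m$:
$$Y_{m+n}(2p)\le C\big(1+(nT)^{-d}\big)\,Y_m(p)^2.$$
Let $j_0\ge0$ be the least integer with $2^{j_0}\ge1/T$. Use this inequality successively with $p=2^j$ and $n=\lceil2^{-j}/T\rceil$, for $j=1,\dots,j_0$. This takes at most $3/T$ steps, and the product $\prod_j(C2^{jd})^{2^{-j-1}}$ converges. So from then on $Y_n(p)^{1/p}\le C\|f_0\|_2$ for $p=2^{j_0+1}$.

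Finally, Proposition 3(iii) gives $f_{n+1}^p\le P_nh_n^p\le CT^{-d}Y_n(p)$. The factor $T^{-d/p}$ is bounded because $p\ge1/T$. ∎

### 5.3. Proof of Theorem 1

*Part (c).* Lemma 4(i) with $F(t)=(t-1)^2$, followed by Proposition 3(i), gives
$$\|r_n-1\|_2^2\ge\|r_{n+1}-1\|_2^2+\mathcal E_n(g_n)\ge(1+\lambda_0T)\|r_{n+1}-1\|_2^2.$$
This is the first assertion. It also lets us apply Lemma 5(i) with $h_n=g_n$, $y_n=\|r_n\|_2^2$ and $M=1$. Hence $\|r_n\|_2\le C$ at $n=1+\lceil1/T\rceil$, and $\|r_n-1\|_2\le Ce^{-\lambda_1nT}$ afterwards.

Lemma 4(i) with $F(t)=|t-1|^p$ gives (9) for $f_n=|r_n-1|$, $h_n=|g_n-1|$ and $\omega_n=1$. Lemma 5(ii), applied to the last $\lceil4/T\rceil$ steps, proves the second assertion.

*Part (a).* Run the algorithm from $(1-t)\psi^0+t\tilde\psi^0$, and set $v_n=\partial_t\varphi^n$ and $z_n=-\partial_t\psi^n$. Then
$$v_{n+1}=P_nz_n,\qquad z_n=Q_nv_n,\qquad z_0=\psi^0-\tilde\psi^0.$$
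It suffices to prove $\operatorname{osc}v_n\le Ce^{-\lambda_1nT}\operatorname{osc}z_0$ uniformly in $t$. Oscillations do not increase, so we may ignore $O(1/T)$ steps.

Take $\theta=1/2$ in Lemma 4. By (c), $r_n$ takes values in $J$ once $nT$ exceeds a constant. For such $n$ let
$$\mathcal V_n=\min_{a\in\mathbb R}\int(v_n-a)^2\omega(r_n)\,d\mu.$$
Inequality (8) with $w=v_n-a$ and $h=z_n-a$ gives
$$\mathcal V_{n+1}+\theta\,\mathcal E_n(z_n)+\theta\,\mathcal E_n'(v_n)\le\mathcal V_n.\tag{10}$$
By Proposition 3(i), $\mathcal E_n(z_n)\ge\lambda_0T\,\mathcal V_{n+1}/2$. Hence $(1+\lambda_0T/4)\mathcal V_{n+1}\le\mathcal V_n$.

Next use (8) with $w=|v_n-a|^{p/2}$ and $h=|z_n-a|^{p/2}$. This gives (9) for $f_n=|v_n-a|$ and $\omega_n=\omega(r_n)$. By Lemma 5(ii),
$$\operatorname{osc}v_{n+\lceil4/T\rceil}\le C\,\mathcal V_n^{1/2}.\tag{11}$$
Since $(1+\lambda_0T/4)^{-1/2}\le e^{-\lambda_1T}$, part (a) follows.

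*Part (b).* We have $|\nabla v_{n+1}|=|\operatorname{Cov}_{P_n(x,\cdot)}(z_n,s)|\le(A/T)\operatorname{osc}z_n$. ∎

### 5.4. Route to Theorem 2

Near the Brenier potential, the constant $\lambda_0$ in Proposition 3 can be replaced by any number below $\lambda_\star$. Inserting this in (10) gives (2).

For (3), we compare the trajectory with a second one started from mollified data. Along the second trajectory the linearized algorithm is close to a Gaussian random walk, which gives estimates of Schauder type. Theorem 1(a) controls the difference of the two trajectories. A Liouville theorem then shows that the gradient of this difference does not affect the exponent.

## 6. Conclusion

Under Assumption 1, Sinkhorn's algorithm contracts Hilbert's metric on the time scale $n\sim1/T$. In the setting of [16], potentials and gradients converge with every exponent below $\lambda_\star$ and with none above it, as $T\to0$. We have not made the prefactors explicit, nor treated the endpoint $\lambda=\lambda_\star$. Theorem 2 is proved only on the flat torus, where the regularity of the Brenier potential is available.

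## Organisation of the supplementary

Appendix A treats the Langevin kernel and lifts the iteration to $\mathbb R^d$. Appendix B studies potentials close to the Brenier potential. Appendix C proves (2) and the optimality of $\lambda_\star$. Appendix D proves (3).

## Appendix A. The Langevin kernel

**Lemma 6.** *On a closed manifold, $k=p_T$ satisfies the kernel condition of Assumption 1, with $A,B$ depending only on $\mathsf X$ and $\|V\|_{C^2}$.*

*Proof.* Let $\Upsilon=\frac12(|\nabla V|^2-\Delta V)$. Then $e^{-V(x)-V(y)}p_t(x,y)$ is the Feynman–Kac kernel of $\frac12\Delta-\Upsilon$. It depends continuously on $V\in C^2$, so we may assume that $V$ is smooth. For $t\le1$ it is within a bounded factor of the heat kernel, so $|\log p_t|\le C/t$.

For $\mathcal L=\Delta-2\nabla V\cdot\nabla$, Bochner's formula gives
$$\Gamma_2(F):=\tfrac12\mathcal L|\nabla F|^2-\nabla F\cdot\nabla\mathcal LF\ge c(\mathcal LF)^2-C|\nabla F|^2.$$
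The reverse local logarithmic Sobolev inequality [2, Theorem 5.5.2] therefore gives, for the semigroup $\mathrm P_t$, positive $f$ and $t\le1$,
$$ct\,|\nabla\log\mathrm P_tf|^2\le\log(\sup f/\mathrm P_tf).$$
Taking $f=p_t(\cdot,y)$ shows that $F=\log p_t(\cdot,y)$ satisfies $|\nabla F|\le C/t$.

The function $Z=\mathcal LF$ then satisfies
$$\partial_tZ-\tfrac12\mathcal LZ-\nabla F\cdot\nabla Z=\Gamma_2(F)\ge cZ^2-C/t^2.$$
For large $B'$ and any $t_0>0$, the function $-B'/(t-t_0)$ is a strict subsolution on $(t_0,1]$. The maximum principle gives $Z\ge-B'/t$, and hence $\Delta F\ge-C/t$. ∎

From now on Assumption 2 is in force. The Feynman–Kac formula reads
$$p_T(x,y)=\frac{e^{V(x)+V(y)}}{(2\pi T)^{d/2}}\sum_{j\in L\mathbb Z^d}e^{-|x-y-j|^2/2T}\,b(x,y+j),\qquad b(x,y)=\mathbb E\,e^{-\int_0^T\Upsilon(\beta_t)dt},$$
where $\beta$ is a Brownian bridge from $x$ to $y$. The function $b$ is symmetric, and
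$$|\log b|\le CT,\qquad|\nabla_x\log b|+|\nabla_y\log b|\le C.\tag{12}$$
To see the gradient bound, use the Markov property to write $b=1-\int_0^T\mathbb E\,\Theta_{t,y}(\beta_t)\,dt$, with $\Theta_{t,y}$ bounded and independent of $x$. The variable $\beta_t$ is Gaussian with mean $x+\frac tT(y-x)$ and variance $t(T-t)/T$. So the $x$-gradient of the integrand is $O(t^{-1/2})$.

Set
$$\Phi=\tfrac12|x|^2+T(\varphi-V+u_\mu),\qquad\Psi=\tfrac12|y|^2+T(\psi-V+u_\nu).$$
Up to constants, (1) becomes $\Phi_n\mapsto\Psi_n\mapsto\Phi_{n+1}$, where
$$\Psi(y)=Tu_\nu(y)+T\log\int_{\mathbb R^d}e^{(x\cdot y-\Phi(x))/T}b(x,y)\,dx,\tag{13}$$
and symmetrically for the second half-step. We call $\Psi$ the *transform* of $\Phi$. Every transform is $C^1$ and lies within $O(T)$ of a convex function. By Lemma 6, its gradient is within a constant of the identity.

Given $\Phi$ and its transform $\Psi$, the kernels lift to
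$$Q(y,dx)\propto e^{(x\cdot y-\Phi(x))/T}b\,dx,\qquad P(x,dy)\propto e^{(x\cdot y-\Psi(y))/T}b\,dy.$$
The derivative of the full step $\Phi\mapsto\Phi^+$ is the Markov kernel $K[\Phi]=PQ$. Differentiation of (13) and integration by parts give, using (12),
$$\nabla\Psi=Q\,\mathrm{id}+O(T),\qquad Q\nabla\Phi=\mathrm{id}+O(T).$$
The same relations hold for $P$. Therefore
$$K[\Phi]\,\mathrm{id}=\mathrm{id}+O(T),\qquad\nabla\Phi^+=K[\Phi]\nabla\Phi+O(T).\tag{14}$$

We also use the qualitative convergence (compare [21])
$$\operatorname{osc}(\Phi^\star-\bar\Phi)+\operatorname{osc}(\Psi^\star-\bar\Psi)\to0\qquad\text{as }T\to0.\tag{15}$$
Indeed, the periodic parts are uniformly Lipschitz. By the Laplace principle, any subsequential limits are Legendre transforms of each other, and the limiting coupling is carried by their subdifferential. Uniqueness of $\bar\Phi$ gives (15).

## Appendix B. Potentials close to the Brenier potential

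We measure regularity only above the scale $\sqrt T$, through
$$\Lambda(\xi)=\sup_{x,x'}\frac{|\xi(x)-\xi(x')|}{|x-x'|+\sqrt T},\qquad N(\xi)=\sup_{x,h}\frac{|\xi(x+h)+\xi(x-h)-2\xi(x)|}{(|h|+\sqrt T)^{3/2}}.$$

**Lemma 7.** *For bounded $\xi,\zeta$ and every $\varrho>0$,*
$$\Lambda(\xi)\le C\big(\Lambda(\zeta)+\varrho^{-1}\|\xi-\zeta\|_\infty+\varrho^{1/2}N(\xi)\big).$$

*Proof.* Let $m(\ell)=\ell^{-1}\sup_{|h|\le\ell}\|\xi(\cdot+h)-\xi\|_\infty$ for $\ell\ge\sqrt T$, so that $\Lambda(\xi)\le\sup m$. For $\ell\ge\varrho$ we have $m(\ell)\le2\Lambda(\zeta)+2\|\xi-\zeta\|_\infty/\varrho$. For smaller $\ell$, iterate $m(\ell)\le m(2\ell)+CN(\xi)\ell^{1/2}$. ∎

Call a $C^1$ function $\Phi$ *$\eta$-regular* if $\Phi-\bar\Phi$ is periodic and
$$\|\nabla(\Phi-\bar\Phi)\|_\infty+\Lambda(\nabla(\Phi-\bar\Phi))\le\eta.$$
This is a convex condition. The definition for $\Psi$ uses $\bar\Psi$.

**Lemma 8.** *For every $\epsilon>0$ there is $\eta>0$ such that the following holds when $T\le\eta$ and $\Phi$ is $\eta$-regular. Its transform $\Psi$ is $\epsilon$-regular. For points $x_y,y_x$ with $\nabla\Phi(x_y)=y$ and $\nabla\Psi(y_x)=x$,*
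$$Q(y,dx)\le CT^{-d/2}e^{-c|x-x_y|^2/T}dx,\qquad P(x,dy)\le CT^{-d/2}e^{-c|y-y_x|^2/T}dy.\tag{16}$$
*Finally, $K=K[\Phi]$ satisfies, for all $x$,*
$$\int\big(1+|x'-x|^2/T\big)\,\big|K_x-\mathcal N(x,2T\Sigma(x))\big|(dx')\le\epsilon.\tag{17}$$

*Proof.* Here $o(1)$ tends to zero with $\eta$, uniformly in the potential and the base point. Let $x_y$ minimize $\Phi(x)-x\cdot y$, and write $x=x_y+\sqrt Tw$. Regularity gives
$$T^{-1}\big[\Phi(x)-\Phi(x_y)-y\cdot(x-x_y)\big]=\tfrac12w\cdot\nabla^2\bar\Phi(x_y)w+o(1)$$
locally uniformly in $w$. For all $w$, the left side lies between $c|w|^2-C$ and $C|w|^2+C$. With (12), this proves (16) for $Q$. It also shows that the law of $w$ approaches $\mathcal N(0,\Sigma(x_y))$ in total variation with any polynomial weight.

The field $\zeta=Q\,\mathrm{id}$ therefore satisfies $\zeta(y)=x_y+o(\sqrt T)=\nabla\bar\Psi(y)+o(1)$ and
$$\nabla\zeta(y)=\operatorname{Cov}_{Q_y}\big(x,\ x/T+\nabla_y\log b\big)=\nabla^2\bar\Psi(y)+o(1).$$
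Since $\nabla\Psi=\zeta+O(T)$, the function $\Psi$ is $o(1)$-regular.

The same argument now applies to $P$. Under $P_x$ we have $y=y_x+\sqrt Tw'$, with $w'$ asymptotically $\mathcal N(0,\Sigma(x)^{-1})$. Moreover
$$x_y=\nabla\Psi(y)+o(\sqrt T)=x+\sqrt T\big(\Sigma(x)w'+o(1)\big)$$
locally uniformly in $w'$, and $|x_y-x|\le C\sqrt T(1+|w'|)$. So under $K_x$ the variable $(x'-x)/\sqrt T$ is asymptotically $\Sigma(x)w'+w$, with $w$ and $w'$ independent Gaussians. Its covariance is $2\Sigma(x)$. The Gaussian bounds and dominated convergence for the joint density give (17). ∎

**Lemma 9.** *There is $\epsilon_1>0$ with the following property. Let $K_n$ be Markov kernels satisfying the first relation in (14), and (17) with $\epsilon=\epsilon_1$. Let $\xi_0,\dots,\xi_{n_1}$ be bounded periodic functions with $\|\xi_{n+1}-K_n\xi_n\|_\infty\le\sigma T$. Put $\bar\Lambda=\max_n\Lambda(\xi_n)$. Then, with $C$ independent of $n_1$:*

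*(i)* $N(\xi_n)\le C\min(1,(n+1)T)^{-1/4}(\bar\Lambda+\sigma)$;

*(ii)* $N(\xi_n)\le C\big(N(\xi_0)+\max_j\|\xi_j\|_\infty+\sigma\big)$;

*(iii) if $\sigma=0$, then* $\bar\Lambda\le C\Lambda(\xi_0)$.

*Proof. Step 1: comparison with a Gaussian walk.* Fix $x_0$, and let $G$ be convolution with $\mathcal N(0,2T\Sigma(x_0))$. Let $1\le m\le n$ with $\tau=mT\le1$, and put $\xi=\xi_{n-m}$. A centered Gaussian density and its Hessian are even, so they can be integrated against second differences. This gives, for $j\ge1$,
$$\|G\xi-\xi\|_\infty\le CN(\xi)T^{3/4},\qquad\|\nabla G^j\xi\|_\infty\le C\bar\Lambda,\qquad\|\nabla^2G^j\xi\|_\infty\le CN(\xi)(jT)^{-1/4}.$$
Subtract from $G^j\xi$ the affine function tangent to $G^{\max(j,1)}\xi$ at $x$. Use (14) on the affine part. On the remainder use (17) and the Hölder continuity of $\Sigma$. For all $i$ and all $j\ge0$ we obtain
$$|(K_i-G)G^j\xi(x)|\le CT\bar\Lambda+C\big(\epsilon_1+|x-x_0|^{1/2}\big)N(\xi)\,T\,((j+1)T)^{-1/4}.$$
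The chain with kernels $K_i$ has drift $O(T)$ and variance $O(T)$ per step. So it moves by $O(\sqrt\tau)$ in $L^2$ during $m$ steps. Telescoping $K_{n-1}\cdots K_{n-m}-G^m$ gives
$$|\xi_n(x)-G^m\xi(x)|\le C\tau(\bar\Lambda+\sigma)+C\big(\epsilon_1+(|x-x_0|+\sqrt\tau)^{1/2}\big)N(\xi)\,\tau^{3/4}.\tag{18}$$

*Step 2: a weighted estimate.* Fix $s\in[T,1]$. Put $t_n=\min(1,s+nT)$ and $\bar N=\max_nt_n^{1/4}N(\xi_n)$. We claim that
$$\bar N\le C\big(s^{1/4}N(\xi_0)+\bar\Lambda+\sigma\big).\tag{19}$$
Let $R\ge1$ and $\vartheta\le1/2$. Given $n\ge1$, $x_0$ and $h$, set $\ell=|h|+\sqrt T$, $m=\lceil R\ell^2/T\rceil$ and $\tau=mT\in[R\ell^2,2R\ell^2]$. We bound
$$q=t_n^{1/4}\ell^{-3/2}\,|\xi_n(x_0+h)+\xi_n(x_0-h)-2\xi_n(x_0)|$$
in three cases.

- If $\tau>\vartheta t_n$, the second difference is at most $2\bar\Lambda\ell$. Hence $q\le C_{R,\vartheta}\bar\Lambda$.
- If $\tau\le\vartheta t_n$ and $m>n$, then $t_n\le2s$. Apply (18) with $n$ steps and use $N(G^n\xi_0)\le N(\xi_0)$. This gives $q\le C_R(s^{1/4}N(\xi_0)+\bar\Lambda+\sigma)$.
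- If $\tau\le\vartheta t_n$ and $m\le n$, then $t_{n-m}\ge t_n/2$. By (18) and the Hessian bound for $G^m\xi$,
$$q\le C\big(R^{-1/4}+(\epsilon_1+\vartheta^{1/4})R^{3/4}\big)\bar N+C_R(\bar\Lambda+\sigma).$$

Choose $R$ large, and then $\epsilon_1,\vartheta$ small, so that the coefficient of $\bar N$ is at most $1/2$. Since $\bar N$ is finite, (19) follows.

*Step 3.* For (i), take $s=T$ and note that $T^{1/4}N(\xi_0)\le2\bar\Lambda$. For (ii), take $s=1$ and absorb $\bar\Lambda$ using Lemma 7 with $\zeta=0$ and small $\varrho$.

For (iii), take $s=T$ again. We have $\|\xi_n-\xi_0\|_\infty\le C\sqrt{t_n}\,\Lambda(\xi_0)$. For $nT\le1$ this follows from the displacement bound in Step 1, and otherwise from periodicity. Lemma 7, with $\zeta=\xi_0$ and $\varrho$ a small multiple of $\sqrt{t_n}$, together with (i), gives $\bar\Lambda\le C\Lambda(\xi_0)+\bar\Lambda/2$. ∎

Let $\eta_1$ be given by Lemma 8 for $\epsilon=\epsilon_1$. From now on $T\le\eta_1$, and *regular* means $\eta_1$-regular. Lemma 9 applies to the kernels $K[\Phi]$ of regular potentials and to their mixtures.

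**Lemma 10.** *Take a regular potential, or the transform of one, and add a bounded periodic function $W$. Its transform changes by a function $W'$ with*
$$\operatorname{Lip}W'\le C\min\{\Lambda(W),(\operatorname{osc}W)^{1/2}\}.$$

*Proof.* Consider the transform (13); the other case is symmetric. Let $Q_y,\tilde Q_y$ be the kernels before and after the perturbation, and put $\mathcal H=\mathrm{KL}(\tilde Q_y\mid Q_y)$. The weighted Pinsker inequality [6, Theorem 2.1] states that
$$\int\phi\,|\tilde Q_y-Q_y|\le\Big(2\mathcal H\Big(1+\log\int e^{\phi^2}dQ_y\Big)\Big)^{1/2}\qquad(\phi\ge0).$$
With (16) it gives
$$\int\big(\sqrt T+|x-x_y|\big)\,|\tilde Q_y-Q_y|(dx)\le C\sqrt{T\mathcal H}.$$
Since $\nabla W'(y)=\int(x-x_y+T\nabla_y\log b)\,d(\tilde Q_y-Q_y)$, we get $|\nabla W'(y)|\le C\sqrt{T\mathcal H}$. On the other hand,
$$T\mathcal H\le T\mathcal H+T\,\mathrm{KL}(Q_y\mid\tilde Q_y)=\int W\,d(Q_y-\tilde Q_y).$$
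The last integral is at most $\operatorname{osc}W$, and also at most $C\Lambda(W)\sqrt{T\mathcal H}$. ∎

**Lemma 11.** *For every $\eta>0$, the potentials $\Phi^\star$ and $\Psi^\star$ are $\eta$-regular when $T$ is small enough. Moreover $N(\nabla\Phi^\star)\le C$.*

*Proof.* Assume $\eta\le\eta_1$, and run the algorithm from $\Phi_0=\bar\Phi$. For all $n$ we have $\operatorname{osc}(\Phi_n-\bar\Phi)\le2\operatorname{osc}(\Phi^\star-\bar\Phi)$, which tends to zero with $T$ by (15).

Suppose that $\Phi_0,\dots,\Phi_n$ are $\eta$-regular. By (14), Lemma 9(ii) applies to $\xi_j=\nabla\Phi_j-\mathrm{id}$ with $\sigma\le C$. So $e=\nabla(\Phi_{n+1}-\bar\Phi)$ satisfies $\|e\|_\infty+N(e)\le C$, and Lemma 7 gives $\Lambda(e)\le C$. Integrating $e$ along a segment of length $\varrho$ yields
$$\|e\|_\infty\le\varrho^{-1}\operatorname{osc}(\Phi_{n+1}-\bar\Phi)+C(\varrho+\sqrt T).$$
Thus $\|e\|_\infty\to0$ as $T\to0$, uniformly in $n$. Lemma 7 gives the same for $\Lambda(e)$. For small $T$ the induction therefore closes.

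Let $n\to\infty$ and use Theorem 1(b). The claim for $\Psi^\star$ follows from Lemma 8. ∎

## Appendix C. The optimal exponent

**Lemma 12.** *Let $0<\lambda'<\lambda_\star$. There is $\eta>0$ such that, if $T\le\eta$ and the transform $\Phi$ of $\Psi$ satisfies $\operatorname{osc}(\Phi-\bar\Phi)\le\eta$, then the kernel $P$ of $\Psi$ satisfies*
$$\lambda'T\operatorname{Var}_\mu(Pz)\le\mathcal E(z)\qquad\text{for all bounded periodic }z.$$
*The symmetric statement holds for $Q$ and $\nu$.*

*Proof.* Otherwise there is a sequence with $T\to0$ and $\Phi\to\bar\Phi$, and functions $f=Pz$ of mean zero and variance one, such that $\mathcal E(z)\le\lambda'T$. By Proposition 3, these functions are bounded in $W^{1,1}$ and in $L^{2d/(d-1)}$. A subsequence therefore converges in $L^2$ to some $f_\infty$ of variance one.

Put $s=y/T+\nabla_x\log b$ and $\xi=P\,\mathrm{id}$. Then $\nabla f=\operatorname{Cov}_{P_x}(z,s)$ and $\nabla\xi=\operatorname{Cov}_{P_x}(y,s)$. For a fixed smooth periodic vector field $e$,
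$$2e\cdot\nabla f\le T^{-1}\operatorname{Var}_{P_x}(z)+T\operatorname{Var}_{P_x}(e\cdot s).$$
By (12) and Young's inequality,
$$(1-\sqrt T)\,T\operatorname{Var}_{P_x}(e\cdot s)\le e\cdot(\nabla\xi)e+C_e\sqrt T.$$
The fields $\xi=\nabla\Phi+O(T)$ are locally bounded and converge weakly to $\nabla\bar\Phi$. Integrate against $\mu$, whose density $\rho$ is $C^1$, and pass to the limit after integrating by parts:
$$-2\int f_\infty\operatorname{div}(\rho e)\,dx-\int e\cdot(\nabla^2\bar\Phi)e\,d\mu\le\lambda'.$$
Taking the supremum over $e$ shows that $f_\infty\in H^1$ and $\int\nabla f_\infty\cdot\Sigma\nabla f_\infty\,d\mu\le\lambda'$. This contradicts the definition of $\lambda_\star$.

The change of variables $y=\nabla\bar\Phi(x)$ shows that the constant defined by $(\nu,\bar\Psi)$ is also $\lambda_\star$. This gives the symmetric statement. ∎

*Proof of (2).* Choose $\theta\in[1/2,1)$ and $\lambda'<\lambda_\star$ with $\theta^3\lambda'>\lambda$. Return to the proof of Theorem 1(a) with this $\theta$. Since $T\operatorname{osc}(\varphi^1-\varphi^\star)\le C$, Theorem 1 and (15) show that Lemmas 4(ii) and 12 apply when $T$ is small and $nT$ exceeds a constant. Then
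$$\mathcal E_n(z_n)\ge\lambda'T\operatorname{Var}_\mu(v_{n+1}),$$
$$\mathcal E_n'(v_n)\ge\lambda'T\operatorname{Var}_\nu(z_n)\ge\theta\lambda'T\operatorname{Var}_{\nu_n}(z_n)\ge\theta\lambda'T\operatorname{Var}_\mu(v_{n+1}).$$
Also $\operatorname{Var}_\mu(v_{n+1})\ge\theta\mathcal V_{n+1}$. So (10) gives $(1+2\theta^3\lambda'T)\mathcal V_{n+1}\le\mathcal V_n$. For small $T$ this factor is at least $e^{2\lambda T}$, and (11) proves (2). ∎

*Proof of optimality.* Let $\lambda>\lambda_\star$. Choose a smooth $f$ of mean zero and variance one with $\int\nabla f\cdot\Sigma\nabla f\,d\mu<\lambda$. The operator $K=K[\Phi^\star]$ is self-adjoint and nonnegative on $L^2(\mu)$. By Lemmas 8 and 11,
$$1-\langle f,Kf\rangle=\tfrac12\iint(f(x')-f(x))^2K(x,dx')\,\mu(dx)=T\int\nabla f\cdot\Sigma\nabla f\,d\mu+o(T).$$
Hence $\langle f,Kf\rangle>e^{-\lambda T}$ for small $T$. The spectral theorem and Jensen's inequality give
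$$\operatorname{osc}K^nf\ge\langle f,K^nf\rangle\ge\langle f,Kf\rangle^n.$$
Now $K^nf$ is the derivative of $\varphi^n$ at $t=0$ for the Lipschitz initialization $\psi^0=\psi^\star-t\,Qf$. Either (2) or (3), with any finite constant, would bound its oscillation by a multiple of $e^{-\lambda nT}$. This is a contradiction. ∎

## Appendix D. Convergence of the gradients

Throughout this appendix $T$ is small enough that $\Phi^\star$ is $\eta_1/2$-regular. We first construct the comparison trajectory.

**Lemma 13.** *There are $H\ge1$ and $\bar\delta>0$ with the following property. Let $W$ be periodic with $0<\delta=\operatorname{Lip}W\le\bar\delta$, and let $F_0$ be its mollification at scale $H\delta$. Let $\hat\Phi_n=\Phi^\star+F_n$ be the iterates started from $\Phi^\star+F_0$. Then every $\hat\Phi_n$ is regular and $\Lambda(F_n)\le C\delta$. For $nT\ge1$, moreover,*
$$N(F_n)\le C\delta,\qquad N(\nabla\hat\Phi_n)\le C.$$

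*Proof.* The constants in the induction below do not depend on $H$. We have
$$\|\nabla F_0\|_\infty\le\delta,\qquad\Lambda(\nabla F_0)\le C/H,\qquad N(\nabla F_0)\le C\delta(H\delta)^{-3/2}.$$
So $\hat\Phi_0$ is regular when $H$ is large and $\bar\delta$ is small.

Suppose that $\hat\Phi_0,\dots,\hat\Phi_n$ are regular. For $j\le n$,
$$F_{j+1}=\Big(\int_0^1K[\Phi^\star+tF_j]\,dt\Big)F_j,$$
and all the potentials in this integral are regular. Lemma 9(iii) gives $\Lambda(F_j)\le C\delta$ for $j\le n+1$. Two applications of Lemma 10 give $\|\nabla F_{n+1}\|_\infty\le C\delta$.

Apply Lemma 9(ii) to $\nabla\hat\Phi_j-\mathrm{id}$, using (14) and Lemma 11. This gives $N(\nabla F_{n+1})\le C(1+\delta(H\delta)^{-3/2})$. Lemma 7 with $\varrho=H\delta$ then yields
$$\Lambda(\nabla F_{n+1})\le C\big(H^{-1}+(H\delta)^{1/2}\big).$$
Choosing first $H$ and then $\bar\delta$ makes $\hat\Phi_{n+1}$ regular, which closes the induction.

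The last two bounds follow from Lemma 9(i), applied to $F_n$ and to $\nabla\hat\Phi_n-\mathrm{id}$. ∎

The square root in Lemma 10 would lose a factor in the exponent. The next lemma avoids this loss.

**Lemma 14.** *Fix $C_2$. For every $\epsilon>0$ there is $\eta>0$ with the following property. Let $\hat\Phi$ be regular with $N(\nabla\hat\Phi)\le C_2$. Let $\Phi$ be a Sinkhorn iterate with $|\Phi-\hat\Phi|\le E$, whose plan has first marginal $r\mu$. If*
$$E\le\eta,\qquad T\le\eta E,\qquad\|r-1\|_\infty\le\eta,$$
*then the transforms satisfy $\operatorname{Lip}(\Psi-\hat\Psi)\le\epsilon\sqrt E$.*

*Proof.* Suppose that the gradient bound fails at points $y_0$, along a sequence with $\eta\to0$. Choose $x_0$ with $\nabla\hat\Phi(x_0)=y_0$. Rescale by
$$x=x_0+\sqrt Ew,\qquad y=y_0+\sqrt Ew',\qquad\tau=T/E\to0,$$
and put
$$\phi(w)=E^{-1}\big[\Phi(x)-\hat\Phi(x_0)-y_0\cdot(x-x_0)\big].$$
Define $\hat\phi$ in the same way from $\hat\Phi$. We pass to subsequences freely.

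Regularity and the bound on $N(\nabla\hat\Phi)$ show that $\nabla\hat\phi$ converges locally uniformly to a linear map. So $\hat\phi$ converges to a positive definite quadratic form $q$. The function $\phi$ is within $O(\tau)$ of a convex function, and $|\phi-\hat\phi|\le1$. Hence $\phi$ converges locally uniformly to a convex $\phi_\infty$ with $|\phi_\infty-q|\le1$.

Lift the plan of $(\Phi,\Psi)$ to $\mathbb R^d\times\mathbb R^d$, rescale it, and multiply it by $E^{-d/2}$. Its marginals converge to $a\,dw$ and $a'dw'$, for some constants $a,a'>0$. Its two conditional laws are at most $e^{2/\tau}$ times those associated with $\hat\Phi$ and $\hat\Psi$. By (16), they have uniformly small Gaussian tails outside a large ball, as long as the conditioning variable stays bounded.

No mass therefore escapes, and the plans converge vaguely to a coupling of $a\,dw$ and $a'dw'$. The law of $w$ given $w'$ is proportional to $e^{(w\cdot w'-\phi(w))/\tau}\,b\,dw$. By the Laplace principle, the limiting coupling is carried by $\{w'\in\partial\phi_\infty(w)\}$.

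Almost every $w'$ belongs to exactly one subdifferential. So the Monge–Ampère measure of $\phi_\infty$ is $(a/a')\,dw$. By the Jörgens–Calabi–Pogorelov theorem for Alexandrov solutions [14], a convex function on $\mathbb R^d$ whose Monge–Ampère measure is a positive multiple of Lebesgue measure is a quadratic polynomial. As $\phi_\infty-q$ is bounded, it is constant.

Consequently the rescaled laws $Q_{y_0}$ and $\hat Q_{y_0}$ both concentrate at $w=0$, and the tail bounds make their means tend to zero. Since $\nabla\Psi=Q\,\mathrm{id}+O(T)$, and likewise for $\hat\Psi$, we get $|\nabla(\Psi-\hat\Psi)(y_0)|=o(\sqrt E)$. This is a contradiction. ∎

*Proof of (3).* Put $W_n=\Phi_n-\Phi^\star$ and $\delta_n=\operatorname{Lip}W_n$. By Lemmas 6 and 10,
$$\delta_1\le C\min\{1,\ T\operatorname{Lip}(\psi^0-\psi^\star)\},\qquad\operatorname{Lip}(\Psi_n-\Psi^\star)\le C\delta_n.$$
It therefore suffices to prove $\delta_n\le Ce^{-\lambda nT}\delta_1$. We may assume that $\delta_n>0$ for all $n$.

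*Step 1: a preliminary rate.* We show that
$$\delta_{m+n}\le Ce^{-\lambda_1nT/3}\,\delta_m\qquad(m\ge1,\ n\ge0).\tag{20}$$
If $\delta_m>\bar\delta$, Lemma 10 and Theorem 1 give $\delta_{m+n+1}\le C(\delta_me^{-\lambda_1nT})^{1/2}$, which suffices.

Otherwise apply Lemma 13 to $W=W_m$, and put $D_n=\Phi_{m+n}-\hat\Phi_n$. Then $|D_n|\le H\delta_m^2$. Theorem 1(a) gives
$$\operatorname{osc}D_n\le Ce^{-\lambda_1nT}\delta_m^2,\qquad\operatorname{osc}F_n\le Ce^{-\lambda_1nT}\operatorname{osc}W_m.$$
By Lemma 10,
$$\delta_{m+n+1}\le C\big(\Lambda(F_n)+\operatorname{Lip}(\Psi_{m+n}-\hat\Psi_n)\big).\tag{21}$$
The second term is at most $C(\operatorname{osc}D_n)^{1/2}$, by Lemma 10 again. The first is always at most $C\delta_m$. For $nT\ge1$, Lemmas 7 and 13 give
$$\Lambda(F_n)\le C\big(\varrho^{-1}\operatorname{osc}F_n+\varrho^{1/2}\delta_m\big)\qquad\text{for every }\varrho>0.\tag{22}$$
Taking $\varrho=e^{-2\lambda_1nT/3}$ proves (20).

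*Step 2: the gradient is controlled by the oscillation.* Let $M=\lceil1/T\rceil+1$, so that $1\le MT\le3$. We claim that for every $\epsilon>0$ there are $\eta$ and $C_\epsilon$ such that
$$\delta_{m+M}\le\epsilon\,\delta_m+C_\epsilon\operatorname{osc}W_m\qquad\text{if } mT\ge1/\eta\ \text{ and }\ \delta_m^2/T\notin[\eta,1/\eta].\tag{23}$$
By (20) and Theorem 1(c), the first condition makes $\delta_m$ and $\|r_{m+M-1}-1\|_\infty$ as small as we wish. Use (21) with $n=M-1$. By (22) with small $\varrho$, its first term contributes at most $\epsilon\delta_m/2+C_\epsilon\operatorname{osc}W_m$.

If $\delta_m^2<\eta T$, Lemma 10 bounds the second term by
$$C\Lambda(D_n)\le C\delta_m^2/\sqrt T\le C\sqrt\eta\,\delta_m.$$
If $\delta_m^2>T/\eta$, apply Lemma 14 with $E=H\delta_m^2$. In both cases the second term contributes at most $\epsilon\delta_m/2$ when $\eta$ is small. This proves (23).

*Step 3: the full rate.* Take $\epsilon=\frac12e^{-3\lambda}$ and put $a_i=e^{\lambda iMT}\delta_{1+iM}$. When (23) applies at $m=1+iM$, it combines with (2) to give
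$$a_{i+1}\le\tfrac12a_i+C\delta_1.$$
At any other index, (20) gives $a_{i+1}\le Ca_i$.

The number of these other indices is bounded independently of $T$ and of the initialization. At most $1+1/\eta$ of them have $mT<1/\eta$. If two indices $i<i'$ both have $\delta_m^2/T\in[\eta,1/\eta]$, then (20) gives $i'-i\le C(1+\log(1/\eta))$.

Hence $\sup_ia_i\le C\delta_1$. Using (20) between consecutive indices proves (3) for $T\le T_\lambda$.

Finally, let $\lambda\le\lambda_1$. For $T\in[T_\lambda,1]$, bounds (2) and (3) follow from Theorem 1(a), (b) and its symmetric version, since $T^{-1}$ is bounded on that interval. This completes the proof of Theorem 2. ∎
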